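\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Nor}{\mathscr{N}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\operatorname{\mathbf{ht}}}
\newcommand{\csn}{\operatorname{\mathbf{csn}}}

\title{The Gorin-Shkolnikov identity for forests with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clancy showed that, on a uniform forest with $n$ vertices and $k=O(\sqrt n)$ roots, half the total height minus the total number of cousins is asymptotically normal. This is a discrete form of the Gorin-Shkolnikov identity. We find a necessary and sufficient condition for this limit on forests with arbitrary prescribed degrees and any number of roots. We also prove a Berry-Esseen bound for every degree sequence, and a process level version. For conditioned Galton-Watson forests with a finite third moment the error is $O(n^{-1/2}+k/n)$. For uniform forests, Clancy's normal approximation is valid exactly when $k=o(n^{3/4})$, and a corrected centering extends it to all $k=o(n)$.
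\end{abstract}

\section{Introduction}

Let $e=(e_t;t\in[0,1])$ be a standard Brownian excursion and let $(L^v;v\ge0)$ be the continuous density of its occupation measure. In their study of the stochastic Airy semigroup, which describes the spectral edge of the Gaussian $\beta$-ensembles, Gorin and Shkolnikov \cite{GS} found that
\begin{equation}\label{eq:gs}
\int_0^1e_t\,dt-\frac12\int_0^\infty (L^v)^2\,dv\overset{d}{=}\Nor\Big(0,\frac1{12}\Big).
\end{equation}
Hariya \cite{Har} derived this from Jeulin's identity. Gaudreau Lamarre and Shkolnikov \cite{GLS} extended it to reflected Brownian bridges and raised the question of a combinatorial interpretation. Recently Tang \cite{Tang} obtained \eqref{eq:gs}, and a family of related identities, from Pitman's stochastic differential equation for $L$ \cite{Pit}.

Clancy \cite{Cla} gave an interpretation in terms of forests. For a vertex $v$ of a rooted forest, let $\h(v)$ be its distance to the root of its component, and let $\csn(v)$ be the number of other vertices of the forest at the same height. Theorem 1 of \cite{Cla} states that for a uniform rooted forest on $[n]=\{1,\dots,n\}$ with $k$ roots, if $2k/\sqrt n\to x$, then
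\begin{equation}\label{eq:clancy}
\frac1{n^{3/2}}\Big(\frac12\sum_v\h(v)-\sum_v\csn(v)\Big)\Longrightarrow\Nor\Big(-\frac x4,\frac1{12}\Big).
\end{equation}
The proof passes to the limit in the height profile and then applies the continuum identity. The same route can be taken in other models whose profile has a Brownian limit; see \cite{DG,Ker} for conditioned Galton-Watson trees and \cite{AU} for trees with given degrees. It gives no error bound and no converse, and it does not reach $k\gg\sqrt n$. In this article we work on the finite forest and obtain all three. We use neither \eqref{eq:gs} nor any scaling limit of the forest.

\subsection{Random forest results}

A \emph{degree sequence} is a vector $\dd=(d_v;v\in[n])$ of non-negative integers with sum $n-k$, where $k\ge1$. We put
\[
\xi_v=d_v-1,\qquad s=\Big(\sum_v\xi_v^2\Big)^{1/2},\qquad r=\Big(\sum_v\xi_v^4\Big)^{1/2}.
\]
A \emph{$\dd$-forest} is chosen uniformly among the rooted forests on $[n]$ in which each $v$ has $d_v$ children. It has $k$ roots. For $\alpha>0$ define
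\[
G_\alpha=\frac1{\sqrt\alpha\,n^{3/2}}\Big(\frac\alpha2\sum_v\h(v)-\sum_v\csn(v)+\frac{kn^2}{2n-k}\Big).
\]
In this notation \eqref{eq:clancy} reads $G_1\Rightarrow\Nor(0,1/12)$. For a $\dd$-forest we write $G=G_\alpha$ with $\alpha=s^2/n$. Our first theorem has no side conditions.

\begin{theorem}\label{thm:iff}
Consider $\dd$-forests along any sequence of degree sequences with $n\to\infty$. Then $G\Rightarrow\Nor(0,1/12)$ if and only if
\begin{equation}\label{eq:cond}
\frac kn\to0\qquad\text{and}\qquad\frac{\max_v|\xi_v|}{s}\to0.
\end{equation}
\end{theorem}

Since $r\le s\max_v|\xi_v|$, sufficiency follows from the next bound. We write $d_K$ for the supremum distance between distribution functions.

\begin{theorem}\label{thm:BE}
There is an absolute constant $C$ such that, for every degree sequence,
\[
d_K\big(G,\Nor(0,1/12)\big)\le C\Big(\frac r{s^2}+\frac kn\Big).
\]
\end{theorem}

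For Galton-Watson forests we obtain the classical Berry-Esseen rate under the classical moment assumption.

\begin{theorem}\label{thm:GW}
Let $\mu$ be an offspring distribution with mean $1$, variance $\sigma^2>0$ and finite third moment. There is a constant $C_\mu$ such that, for $k$ independent $\mu$-Galton-Watson trees conditioned to have $n$ vertices in total (whenever this has positive probability),
\[
d_K\big(G_{\sigma^2},\Nor(0,1/12)\big)\le C_\mu\Big(\frac1{\sqrt n}+\frac kn\Big).
\]
\end{theorem}

The Poisson case is the uniform forest, and it determines the range of validity of \eqref{eq:clancy}.

\begin{corollary}\label{cor:unif}
For the uniform forest on $[n]$ with $k$ roots, let $\delta_{n,k}$ be the $d_K$-distance between the left side of \eqref{eq:clancy} and $\Nor(-k/(2\sqrt n),1/12)$. There is an absolute constant $C$ such that
\[
\delta_{n,k}\le C\,\frac{n+k^2}{n^{3/2}}\quad\text{for all }k,\qquad
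\delta_{n,k}\ge\frac1C\min\Big(1,\frac{k^2}{n^{3/2}}\Big)\quad\text{for }k\ge C\sqrt n.
\]
In particular $\delta_{n,k}\to0$ if and only if $k=o(n^{3/4})$. If $2k/\sqrt n\to x>2C$, then $\delta_{n,k}$ has exact order $n^{-1/2}$.
\end{corollary}

Clancy also proved a process level result for infinite forests with immigration. Here is one for finite forests. Let $Z_h$ be the number of vertices at height $h$ and let $N_h=\sum_{l\ge h}Z_l$. For $t<1$ let $h_t$ be the height of the $(\lfloor nt\rfloor+1)$-th vertex in breadth-first order. Put $h_1=\infty$ and $Z_\infty=N_\infty=0$.

\begin{theorem}\label{thm:proc}
Under \eqref{eq:cond}, the process
\[
\frac1{ns}\bigg(\frac{s^2}{2n}\sum_v\big(\h(v)\wedge h_t\big)-\sum_{\h(v)<h_t}\csn(v)+\frac{nk-N_{h_t}Z_{h_t}}2+\frac{k^2(n^2-N_{h_t}^2)}{2n(2n-k)}\bigg),
\]
which equals $G$ at $t=1$, converges weakly in $\mathbb D([0,1],\mathbb R)$ to $\frac12\int_0^t(1-u)\,dB_u$. Here $B$ is a standard Brownian motion.
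\end{theorem}

\subsection{Examples}

\begin{enumerate}
\item If $s^2$ and $r^2$ are both of order $n$, the bound in Theorem \ref{thm:BE} is $O(n^{-1/2}+k/n)$.
\item Take a tree with $m$ vertices of degree two, $m+1$ leaves, and all other degrees equal to one. The bound is $O(m^{-1/2})$, however slowly $m$ grows with $n$.
\item Suppose that $k=o(n)$ and that, for a fixed $a>1$, the $i$-th largest positive degree has order $(n/i)^{1/a}$. Then $G\Rightarrow\Nor(0,1/12)$ if and only if $a\ge2$.
\end{enumerate}

Two quantitative questions are left open. We do not know whether $r/s^2$ in Theorem \ref{thm:BE} can be replaced by the smaller Lyapunov ratio $\sum_v|\xi_v|^3/s^3$, as Theorem \ref{thm:GW} suggests. We also do not prove a lower bound on $\delta_{n,k}$ for $k<C\sqrt n$.

\subsection{Overview of the paper}

Section \ref{sec:prelim} contains the forest constructions and some a priori bounds. In Section \ref{sec:identity} we reveal the forest one vertex at a time and write $G_\alpha$ exactly as a martingale plus a predictable remainder. This is a discrete counterpart of the computations of Hariya \cite{Har} and Tang \cite{Tang}, the latter of whom applies It\^o's formula to the analog of $N_hZ_h$. Section \ref{sec:mart} gives a normal approximation for such processes. It adapts Bolthausen's method \cite{Bol}, and it loses no logarithm because the increments shrink as the forest is used up. Theorems \ref{thm:BE}, \ref{thm:GW}, \ref{thm:proc} and Corollary \ref{cor:unif} are proved in Section \ref{sec:normal}. The necessity of \eqref{eq:cond} is proved in Section \ref{sec:nec}.

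\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a positive constant which may change from line to line. It is absolute unless stated otherwise, except that for Galton-Watson forests it may depend on $\mu$.

\subsection{Forest constructions}

A forest with degrees $\dd$ can be made into a plane forest, by ordering the roots and the children of each vertex, in $k!\prod_vd_v!$ ways. So we may take a $\dd$-forest to be a uniform plane forest. Listing vertices in breadth-first order is a bijection from these plane forests to the orderings $\pi$ of $[n]$ for which
\[
k+\xi_{\pi(1)}+\dots+\xi_{\pi(j)}>0\qquad\text{for all }j<n.
\]
By the cycle lemma, exactly $k$ of the $n$ cyclic shifts of any ordering have this property; see \cite[Sections 6.1--6.2]{CSP}. Hence there are $k(n-1)!$ plane forests with degrees $\dd$.

This count does not depend on $\dd$. Consequently the forest in Theorem \ref{thm:GW}, labeled at random, is a $\dd$-forest whose degrees are i.i.d.\ with law $\mu$, conditioned to have sum $n-k$. For Poisson $\mu$ the degrees are multinomial, and the forest is uniform once the plane order is forgotten.

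\begin{lemma}\label{lem:gen}
In a $\dd$-forest, condition on the first $h$ generations and let $R$ be the set of remaining vertices. The forest induced on $R$ is a $(d_v;v\in R)$-forest with $Z_h$ roots. If $Z_h<N_h$, generation $h$ equals a given $Z_h$-element subset $A\subset R$ with probability proportional to $\sum_{v\in A}d_v$.
\end{lemma}
\begin{proof}
A plane forest with root set $A$ amounts to an ordering of $A$ and a plane forest on $[n]\setminus A$ with $D=\sum_{v\in A}d_v$ roots. If $k<n$ there are $k!\,D\,(n-k-1)!$ such pairs. Now iterate.
\end{proof}

\subsection{Processes defined on the forest}

Put $\kappa_0=k/n$ and $\psi(x)=x/(2-x)$. Sums over $h$ run over $h\ge0$ with $N_h\ge1$. We have
\begin{equation}\label{eq:basic}
\sum_v\csn(v)=\sum_hZ_h^2-n,\qquad\sum_v\h(v)=\sum_hN_h-n,\qquad\frac{kn^2}{2n-k}=n^2\psi(\kappa_0).
\end{equation}
For the breadth-first ordering $\pi$, let $W_j=\sum_{i\le j}(\xi_{\pi(i)}+\kappa_0)$ and $W^*=\max_j|W_j|$. Then $Z_h=\kappa_0N_h+W_{n-N_h}$. Since $Z_l^2=(N_l^2-N_{l+1}^2)\psi(Z_l/N_l)$,
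\begin{equation}\label{eq:psi}
\sum_{l\ge h}Z_l^2-N_h^2\psi(\kappa_0)=\sum_{l\ge h}(N_l^2-N_{l+1}^2)\big(\psi(Z_l/N_l)-\psi(\kappa_0)\big).
\end{equation}
As $|\psi'|\le2$ on $[0,1]$, the $l$-th term on the right has absolute value at most $4Z_lW^*$.

Let $\widetilde W$ be defined like $W$, but from a uniform ordering. Then $\widetilde W_i/(n-i)$ is a martingale, and for $i\le j$
\[
\E[\widetilde W_i\widetilde W_j]=\Big(s^2-\frac{k^2}n\Big)\frac{i(n-j)}{n(n-1)}.
\]
Doob's inequality on windows of length at most $n/2$, together with exchangeability, gives
\begin{equation}\label{eq:window}
\E\max_{i:|i-j|\le l}(\widetilde W_i-\widetilde W_j)^2\le Cs^2l/n.
\end{equation}

Let $p^v_h=\PP(\h(v)\ge h)$ and $p_h=\E[N_h]/n$, and let $\mathsf e_h$ be the $h$-th elementary symmetric polynomial. Spinal formulas and tail bounds of the following kind are known \cite{Mar,ABHK}. We include a short proof of the form we need.

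\begin{lemma}\label{lem:apriori}
For every degree sequence and $0\le h<n$,
\begin{equation}\label{eq:ph}
p_h^v=\frac{\mathsf e_h(d_u;u\ne v)}{\binom{n-1}h},\qquad p_h=\frac{\mathsf e_h(\dd)}{\binom nh}\le Ce^{-h(s+k)/(Cn)}.
\end{equation}
Moreover
\[
\Big\|\sum_hN_h\Big\|_2\le\frac{Cn^2}{s+k},\qquad\|W^*\|_2\le Cs,\qquad\Big\|\sum_hZ_h^2-n^2\psi(\kappa_0)\Big\|_2\le Cns.
\]
\end{lemma}
\begin{proof}
Suppose the first $h$ ancestors of $v$ are $u_1,\dots,u_h$, and contract this path to one vertex. This shows that there are $k(n-h-1)!\prod_id_{u_i}$ such plane forests. Summing over the $u_i$ gives $p_h^v$, and averaging over $v$ gives $p_h$. It follows that
\[
\sum_h\binom nht^h(1-t)^{n-h}p_h=\prod_v(1+t\xi_v).
\]
Take $t=h/n$. The sequence $p_h$ is non-increasing and $h$ is a median of the binomial law, so $p_h\le2\prod_v(1+t\xi_v)$. We have $1+x\le\exp(x-\frac14(x^2\wedge|x|))$ for $x\ge-1$. Also $\sum_v\xi_v=-k$ and $|\xi_v|\le s$. Hence the product is at most $\exp(-tk-\frac14(t^2s^2\wedge ts))$, which proves \eqref{eq:ph}.

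The bound on $\sum_hN_h$ follows from $\|N_h\|_2\le n\sqrt{p_h}$ and $s+k\le3n$. The range $\max W-\min W$ is invariant under cyclic shifts, so by the cycle lemma it has the law of the range of $\widetilde W$. Thus \eqref{eq:window} bounds $W^*$, and \eqref{eq:psi} gives the last estimate.
\end{proof}

\subsection{Martingale inequalities}

We use three standard results.

\emph{The energy inequality} \cite[VI.99]{DM}. Let $c_j\ge0$ be adapted, and suppose that $\E[\sum_{i\ge j}c_i\mid\F_j]\le\E[\Gamma\mid\F_j]$ for all $j$. Then $\|\sum_jc_j\|_p\le p\|\Gamma\|_p$ for $p\ge1$.

\emph{Burkholder's inequality} \cite[Theorem 2.11]{HH}. For a martingale $M$ started at zero and $p\ge2$,
\[
\E\max_j|M_j|^p\le C_p\Big(\E\langle M\rangle_\infty^{p/2}+\sum_j\E|M_{j+1}-M_j|^p\Big).
\]

\emph{The smoothing inequality} \cite[Lemma 1]{Bol}. If $\chi$ is standard normal and independent of $Y$, then
\[
d_K(Y,\Nor(0,1/3))\le2d_K(Y+\eps\chi,\Nor(0,1/3))+C\eps.
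\]

\section{Summation Relationships for Forests}\label{sec:identity}

This section applies both to $\dd$-forests and to conditioned Galton-Watson forests. By Lemma \ref{lem:gen}, each generation can be sampled without replacement from the undrawn vertices as follows. Draw its first vertex with probability proportional to the degree, and draw its other vertices uniformly. In the last generation all draws are uniform.

Let $x_1,\dots,x_n$ be the values of $\xi$ in the order drawn, and put
\[
\F_j=\sigma(x_1,\dots,x_j),\qquad m_j=n-j,\qquad\kappa_j=\frac{k+x_1+\dots+x_j}{m_j}.
\]
Time $j$ \emph{belongs to generation $h$} if $N_{h+1}<m_j\le N_h$. It is the \emph{leading time} of that generation if $m_j=N_h$, in which case $\kappa_j=Z_h/N_h$.

Let $\nu_j$ be the conditional law, given $\F_j$, of $\xi_v$ for a uniform undrawn vertex $v$. Its mean is $-\kappa_j$. Write $q_j=\int x^2\,d\nu_j$. Because $\xi$ is integer valued, $0\le\kappa_j\le q_j$.

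Given $\F_j$, the law of $x_{j+1}$ is $\nu_j$ at a non-leading time. It is $(1+x)\nu_j(dx)/(1-\kappa_j)$ at a leading time with $\kappa_j<1$. Since $\kappa_{j+1}-\kappa_j=(x_{j+1}+\kappa_j)/(m_j-1)$, before the last generation we have
\begin{equation}\label{eq:drift}
g_j:=\E[\kappa_{j+1}-\kappa_j\mid\F_j]=\frac{q_j-\kappa_j^2}{(1-\kappa_j)(m_j-1)}\,1_{[j\text{ leading}]}.
\end{equation}

Fix $\alpha>0$, put $\gamma=\kappa_0^2/(2-\kappa_0)=2\psi(\kappa_0)-\kappa_0$, and define
\[
U_h=2\sum_{l<h}Z_l^2-\alpha\sum_{l<h}N_l+N_hZ_h+\gamma N_h^2-2n^2\psi(\kappa_0).
\]
Then $U_0=0$, and by \eqref{eq:basic}
\begin{equation}\label{eq:GU}
G_\alpha=-\frac{U_\infty+(\alpha-2)n}{2\sqrt\alpha\,n^{3/2}}.
\end{equation}

\begin{lemma}\label{lem:identity}
We have $U_{h+1}-U_h=a_h+\sum_j\Delta_j$, where $j$ runs over the times in generation $h$ and
\begin{align*}
\Delta_j&=\frac{N_{h+1}^2}{m_j-1}\big(x_{j+1}-\E[x_{j+1}\mid\F_j]\big),\\
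a_h&=\frac{N_hN_{h+1}}{N_h-1}(q-\kappa^2)-\alpha N_h+Z_hN_h\big(\kappa^2-\gamma(2-\kappa)\big).
\end{align*}
Here $q$ and $\kappa$ are evaluated at the leading time of generation $h$, and both fractions are read as zero if $N_{h+1}=0$. Moreover
\begin{equation}\label{eq:ah}
|a_h|\le N_h|q-\alpha|+2Z_hq+Z_hN_h|\kappa-\kappa_0|\big(|\kappa-\kappa_0|+3\kappa_0\big).
\end{equation}
\end{lemma}
\begin{proof}
Suppose $N_{h+1}>0$. Then $\Delta_j=N_{h+1}^2(\kappa_{j+1}-\kappa_j-g_j)$, and the increments of $\kappa$ telescope:
\[
N_{h+1}^2\sum_j(\kappa_{j+1}-\kappa_j)=N_{h+1}Z_{h+1}-N_{h+1}^2\frac{Z_h}{N_h}=N_{h+1}Z_{h+1}-N_hZ_h+2Z_h^2-Z_hN_h\kappa^2.
\]
Combining this with \eqref{eq:drift} and $N_h^2-N_{h+1}^2=Z_hN_h(2-\kappa)$ gives the identity. If $N_{h+1}=0$, both sides equal $(1-\gamma)N_h^2-\alpha N_h$.

For \eqref{eq:ah}, note that $N_hN_{h+1}/(N_h-1)$ lies in $[N_h-Z_h,N_h]$, that $N_h\kappa^2\le Z_hq$, and that $\kappa^2-\gamma(2-\kappa)=(\kappa-\kappa_0)(\kappa+\kappa_0+\gamma)$ with $\gamma\le\kappa_0$.
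\end{proof}

For a $\dd$-forest, $\nu_j$ is the empirical law of the undrawn $\xi_v$. In the Galton-Watson case we use the following estimates.

\begin{lemma}\label{lem:GW}
In the setting of Theorem \ref{thm:GW} there is a constant $C$ such that, if $\kappa_j\le1/C$ and $m_j\ge C$, then
\[
|q_j-\sigma^2|\le C(\kappa_j+m_j^{-1/2}),\qquad\int|x|^3\,d\nu_j\le C,\qquad\int x^6\,d\nu_j\le Cm_j^2.
\]
Under the same conditions, the conditional probability given $\F_j$ that fewer than $\mu(0)m_j/2$ undrawn vertices are leaves is at most $C/m_j$.
\end{lemma}
\begin{proof}
Write $m=m_j$ and $\kappa=\kappa_j$. The probability of the first $j$ draws, given $\dd$, depends only on the degrees drawn. So the undrawn $\xi_v$ are i.i.d., conditioned on their sum being $-\kappa m$.

This conditional law is unchanged if we tilt $\mu(d)$ by $e^{-td}$. Let $\mu_t$ be the tilted law of $\xi$. For $t\in[0,1]$ its third absolute moment is bounded and its variance $\sigma_t^2$ is bounded below. Hence for small $\kappa$ there is $t\le C\kappa$ for which the mean is $-\kappa$, and then $|\int x^2d\mu_t-\sigma^2|\le C\kappa$.

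Let $\Sigma_l$ be a sum of $l$ independent variables with law $\mu_t$, and let $a$ be the span of $\mu$. The local limit theorem with third moments \cite[Chapter VII]{Pet} gives
\[
\PP(\Sigma_l=y)=\frac a{\sigma_t\sqrt{2\pi l}}\,e^{-(y+\kappa l)^2/(2\sigma_t^2l)}+O(1/l)
\]
uniformly for $y\in-l+a\mathbb Z$. The Fourier proof is uniform in $t\in[0,1]$, by the moment bounds just noted and because the moduli of the characteristic functions are uniformly less than one on compact sets avoiding $(2\pi/a)\mathbb Z$.

The density of $\nu_j$ with respect to $\mu_t$ is $\rho(x)=\PP(\Sigma_{m-1}=-\kappa m-x)/\PP(\Sigma_m=-\kappa m)$. Therefore
\[
\rho(x)\le C,\qquad|\rho(x)-1|\le C(1+|x|)/\sqrt m,
\]
which gives the first two bounds. The summands are bounded below and have bounded variance, so Chernoff's bound gives $\rho(x)\le C\sqrt m\,e^{-x^2/(Cm)}$ for $x\ge0$. Thus $|x|^3\rho(x)\le Cm^2$, which gives the third bound.

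Finally $\mu_t(-1)\ge\mu(0)>0$. The event about leaves thus has exponentially small probability before conditioning, and conditioning costs a factor $C\sqrt m$.
\end{proof}

\section{Martingale Results}\label{sec:mart}

Put $u_j=m_j/n$ and $w_j=u_j^{3/2}$. For $b\ge0$ let $I_b=\{j:2^{-b-1}<u_j\le2^{-b}\}$. Given a stopping time $\zeta$, write $J_b=\{j\in I_b:j<\zeta\}$.

Let $Y_0=0$ and $Y_{j+1}=Y_j+A_j+D_j$, where $Y$ is adapted, $A_j$ is $\F_j$-measurable and $\E[D_j\mid\F_j]=0$. Define
\[
\ell_j=\frac{|A_j|}{w_j}+\bigg|\E\Big[\frac{D_j^2}{w_j^2}\,\Big|\,\F_j\Big]-\frac1{m_j}\bigg|+\E\Big[\frac{D_j^2}{w_j^2}\wedge\frac{|D_j|^3}{w_j^3}\,\Big|\,\F_j\Big]+\frac1{m_j^2}.
\]

\begin{proposition}\label{prop:mart}
Let $0<\eps\le1/2$. Suppose that $u_\zeta\ge\eps/2$, that $\PP(u_\zeta>\eps)\le K\eps$, and that for all $b$ and $j$
\begin{equation}\label{eq:hyp}
\E\Big[\sum_{i\in J_b,\,i\ge j}\ell_i\,\Big|\,\F_j\Big]\le K,\qquad\Big\|\sum_{i\in J_b}\ell_i\Big\|_2\le K\eps2^{b/2}.
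\end{equation}
Then $\delta:=d_K(Y_\zeta,\Nor(0,1/3))\le C\eps$, where $C$ depends only on $K$.
\end{proposition}
\begin{proof}
Constants in this proof may depend on $K$. Fix $x$, let $\Phi$ be the standard normal distribution function, and put
\[
V_j=\tfrac13u_j^3+\eps^2,\qquad f_j(y)=\Phi\Big(\frac{x-y}{\sqrt{V_j}}\Big),\qquad\bar w_b=2^{-3b/2}+\eps,\qquad\omega_b(y)=\Big(1+\frac{|y-x|}{\bar w_b}\Big)^{-1}.
\]
Let $j\in J_b$, and let $f$ be $f_j$ or $f_{j+1}$. Then
\begin{align*}
|f(y+t)-f(y)|&\le C\omega_b(y)|t|/\bar w_b,\\
\big|f(y+t)-f(y)-tf'(y)-\tfrac12t^2f''(y)\big|&\le C\omega_b(y)\big(t^2/\bar w_b^2\wedge|t|^3/\bar w_b^3\big).
\end{align*}
If $|t|\le\bar w_b+|y-x|/2$, these follow from Taylor's formula and the Gaussian decay of the derivatives of $f$. Otherwise they follow from $0\le f\le1$ and $\omega_b(y)|t|/\bar w_b\ge1/2$.

Next, $V_j-V_{j+1}=w_j^2(m_j^{-1}+O(m_j^{-2}))$, so the heat equation gives
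\[
f_j(y)=f_{j+1}(y)+\frac{w_j^2}{2m_j}f_{j+1}''(y)+O\big(\omega_b(y)m_j^{-2}\big).
\]
We expand around $y=Y_j+A_j$. By \eqref{eq:hyp} we have $|A_j|\le K\bar w_b$, so $\omega_b(y)\le C\omega_b(Y_j)$. Therefore
\begin{equation}\label{eq:step}
\big|\E[f_{j+1}(Y_{j+1})\mid\F_j]-f_j(Y_j)\big|\le C\omega_b(Y_j)\ell_j.
\end{equation}

Apply the first bound in \eqref{eq:hyp} in block $b$ and in each later block, both to the drift and to the conditional variances. This gives $\E[|Y_\zeta-Y_j|\mid\F_j]\le C2^{-3b/2}$ for $j\in J_b$. Since $\omega_b(Y_\zeta)\ge\omega_b(Y_j)/(1+|Y_\zeta-Y_j|/\bar w_b)$, Jensen's inequality yields
\[
\omega_b(Y_j)\le C\,\E[\omega_b(Y_\zeta)\mid\F_j].
\]
The function $\omega_b^2$ has integral $2\bar w_b$ and total variation $2$, so $\E[\omega_b(Y_\zeta)^2]\le C\bar w_b+2\delta$. Summing \eqref{eq:step} and using the Cauchy-Schwarz inequality,
\begin{align*}
|\E f_\zeta(Y_\zeta)-f_0(0)|&\le C\sum_b\E\Big[\omega_b(Y_\zeta)\sum_{j\in J_b}\ell_j\Big]\\
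&\le C\sum_{b:\,2^{-b}\ge\eps/2}\eps2^{b/2}\big(2^{-3b/4}+\sqrt\eps+\sqrt\delta\big)\le C\eps+C\sqrt{\eps\delta}.
\end{align*}

On $\{u_\zeta\le\eps\}$ we have $V_\zeta=\eps^2(1+O(\eps))$. Hence $\E f_\zeta(Y_\zeta)$ is within $C\eps$ of $\PP(Y_\zeta+\eps\chi\le x)$. Also $f_0(0)$ is within $C\eps$ of $\Phi(x\sqrt3)$. The smoothing inequality now gives $\delta\le C\eps+C\sqrt{\eps\delta}$, and the claim follows.
\end{proof}

\section{Proofs of Normality Results}\label{sec:normal}

\subsection{Stopping the exploration}

We treat Theorems \ref{thm:BE} and \ref{thm:GW} together. For a $\dd$-forest let $\alpha=s^2/n$ and $\eps=r/s^2+\kappa_0$. For a Galton-Watson forest let $\alpha=\sigma^2$ and $\eps=n^{-1/2}+\kappa_0$. In both cases
\begin{equation}\label{eq:small}
\sqrt{\alpha/n}+1/\sqrt{\alpha n}+1/\sqrt n\le C\eps.
\end{equation}
Indeed, for a $\dd$-forest we have $s\le r$, and H\"older's inequality with $\sum_v|\xi_v|\le2n$ gives $s^3\le2nr$. The third term is the geometric mean of the first two. We may assume that $\eps$ is smaller than any given constant.

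Define
\[
\beta_j=\sqrt{\frac\alpha{m_j}},\qquad\Xi_j=\frac{|\kappa_j-\kappa_0|}{\beta_j},\qquad\lambda_j=\frac{\int|x|^3\,d\nu_j}{\alpha^{3/2}m_j^{1/2}},\qquad\tau_j=\frac1{m_j}+(\beta_j+\kappa_j)1_{[j\text{ leading}]}.
\]
Call $j$ \emph{regular} if $|q_j/\alpha-1|\le1/2$ and $\Xi_j\le\eps^{-1/4}$. Let $\zeta$ be the first time which either is not regular or is a leading time with $m_j\le\eps n$.

If $m_j\ge\eps n/2$ and $\Xi_j\le\eps^{-1/4}$, then \eqref{eq:small} gives
\begin{equation}\label{eq:reg}
\beta_j\le C\eps^{1/2},\qquad\kappa_j\le C\eps^{1/4}\le1/4.
\end{equation}
So each generation begun before $\zeta$ takes at most a quarter of the undrawn vertices. It follows that $m_\zeta\ge3\eps n/4\ge1/(C\eps)$.

For $j<\zeta$ we have $\int x^6d\nu_j\le C\alpha^3m_j^2$. For a $\dd$-forest this holds because a sum of sixth powers is at most the cube of the sum of squares. In the other case it is Lemma \ref{lem:GW}. By H\"older's inequality,
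\[
\int|x|^p\,d\nu_j\le C\alpha(\alpha m_j)^{p/2-1},\qquad2\le p\le6.
\]
At a leading time before $\zeta$ we have $\E[|x_{j+1}|^p\mid\F_j]\le\frac83\int|x|^{p+1}d\nu_j$. Thus, for all $j<\zeta$,
\begin{equation}\label{eq:mom}
\lambda_j\le C,\qquad\E[|x_{j+1}|^p\mid\F_j]\le C\tau_j(\alpha m_j)^{p/2}\quad(2\le p\le5).
\end{equation}

\begin{lemma}\label{lem:clock}
For all $b$ and $j$ we have $\E[\sum_{i\in J_b,\,i\ge j}\tau_i\mid\F_j]\le C$. Consequently, for adapted $c_j\ge0$ and $1\le p\le5$,
\begin{equation}\label{eq:energy}
\Big\|\sum_{j\in J_b}c_j\tau_j\Big\|_p\le C\Big\|\max_{j\in J_b}c_j\Big\|_p.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $j\in J_b$. Let $T$ be the conditional expectation in question, let $j'$ be the first time after $j$ outside $J_b$, and let $\beta=\beta_j$. In the block, the terms $1/m_i$ sum to at most $2$, and so do the terms $\kappa_i=Z_h/N_h$ at leading times.

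At a leading time $i<\zeta$, \eqref{eq:drift} and $\kappa_i\le q_i$ give $\beta_i^2/2\le g_i\le C\beta_i^2$. Hence
\[
\E[\kappa_{j'}\mid\F_j]\ge\kappa_j+\beta(T-4)/C.
\]
On the other hand, \eqref{eq:mom} gives, for $i\in J_b$,
\[
\E[\kappa_{i+1}^2-\kappa_i^2\mid\F_i]=2\kappa_ig_i+g_i^2+\operatorname{Var}(\kappa_{i+1}\mid\F_i)\le C\beta^2\tau_i.
\]
Therefore $\E[\kappa_{j'}\mid\F_j]\le(\kappa_j^2+C\beta^2T)^{1/2}\le\kappa_j+C\beta\sqrt T$. The two bounds imply $T\le C$.

For \eqref{eq:energy}, replace $c_j$ by its running maximum $c_j^*$ over $J_b$. Summation by parts and the first claim give
\[
\E\Big[\sum_{i\in J_b,\,i\ge j}c_i^*\tau_i\,\Big|\,\F_j\Big]\le C\,\E\Big[\max_{i\in J_b}c_i\,\Big|\,\F_j\Big].
\]
Now apply the energy inequality.
\end{proof}

\begin{lemma}\label{lem:state}
For every $b$,
\[
\Big\|\max_{j\in I_b,\,j\le\zeta}\Xi_j\Big\|_5\le C,\qquad\Big\|\max_{j\in J_b}\big(|q_j/\alpha-1|+\lambda_j\big)\Big\|_2\le C\eps2^{b/2}.
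\]
Moreover $\PP(\zeta\text{ is not regular})\le C\eps$.
\end{lemma}
\begin{proof}
On $J_b$, all $\beta_j$ are comparable to $\beta=2^{b/2}\sqrt{\alpha/n}$. The drift of $\kappa$ at time $j$ is at most $C\beta\tau_j$. By \eqref{eq:mom}, its martingale increment has conditional $p$-th moment at most $C\beta^p\tau_j$ for $p=2,5$. Burkholder's inequality and \eqref{eq:energy} show that the steps in $J_b$ move $\kappa$ by at most $C\beta$ in $L^5$, maximum included. Summing the geometric series over this and earlier blocks proves the first bound. There are $O(\log(1/\eps))$ blocks to consider, so
\[
\PP(\Xi_\zeta>\eps^{-1/4})\le C\eps^{5/4}\log(1/\eps)\le C\eps.
\]

For a Galton-Watson forest, the second bound follows from Lemma \ref{lem:GW}, the first bound and $\kappa_j\le\kappa_0+\beta_j\Xi_j$. By Lemma \ref{lem:GW} and \eqref{eq:reg}, the time $\zeta$ is regular whenever $\Xi_\zeta\le\eps^{-1/4}$. This finishes that case.

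For a $\dd$-forest, let $P_j$ be the sum of $\xi_v^4$ over undrawn vertices. An undrawn vertex with $d_v\ge1$ is drawn at time $j$ with probability at least $1/m_j$. So it is still undrawn at time $j$ with probability at most $u_j$. When $j<\zeta$, the number of undrawn leaves is at most $m_jq_j\le2s^2u_j\le2r^2u_j$. Since $P_j$ is non-increasing,
\[
\E\max_{j\in J_b}P_j\le Cr^22^{-b}.
\]
The Cauchy-Schwarz inequality gives $\lambda_j\le C\sqrt{P_j}/(\alpha m_j)$ for $j<\zeta$, and the bound on $\lambda_j$ follows.

Next, $q_0=\alpha$ and $q_{j+1}-q_j=(q_j-x_{j+1}^2)/(m_j-1)$. Let $j<\zeta$. The conditional mean of this increment vanishes at non-leading times. At leading times its absolute value is at most $Cm_j^{-1}\int|x|^3d\nu_j\le C\alpha\lambda_j\tau_j$. Its conditional variance is at most $C\tau_jP_j/m_j^2$; at leading times this uses $\int|x|^5d\nu_j\le\sqrt{m_jq_j}\,P_j/m_j$.

By \eqref{eq:energy} and Doob's inequality, the steps in $J_b$ move $q$ by at most $C\alpha\eps2^{b/2}$ in $L^2$. Summing over this and earlier blocks proves the second bound, and the bound on $q$ holds even with $j=\zeta$ included. Chebyshev's inequality then gives
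\[
\PP(|q_\zeta/\alpha-1|>1/2)\le C\sum_{b:\,2^{-b}\ge\eps/2}\eps^22^b\le C\eps.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:BE} and Theorem \ref{thm:GW}}

Let $D_j=\Delta_j/(\sqrt\alpha\,n^{3/2})$. Let $A_j=a_h/(\sqrt\alpha\,n^{3/2})$ at the leading time of generation $h$, and let $A_j=0$ at other times. By Lemma \ref{lem:identity}, the process $Y$ of Section \ref{sec:mart} equals $U_h/(\sqrt\alpha\,n^{3/2})$ at the leading time of generation $h$. We verify \eqref{eq:hyp}.

Let $j<\zeta$ belong to generation $h$, with leading time $j_0$. Then
\[
\frac{D_j}{w_j}=\frac{N_{h+1}^2}{m_j(m_j-1)}\cdot\frac{x_{j+1}-\E[x_{j+1}\mid\F_j]}{\sqrt{\alpha m_j}},
\]
and the first factor lies in $[(1-\kappa_{j_0})^2,1]$. At a non-leading time, $x_{j+1}$ has conditional variance $q_j-\kappa_j^2$, and $\kappa_j^2\le\kappa_jq_j$. Hence
\[
\ell_j\le\frac C{m_j}\Big(|q_j/\alpha-1|+\kappa_j+\kappa_{j_0}+\lambda_j+\frac1{m_j}\Big).
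\]
At a leading time, $\E[D_j^2/w_j^2\mid\F_j]\le C\beta_j\lambda_j$. Also $1/m_j\le2\beta_j\lambda_j$, because $\int|x|^3d\nu_j\ge q_j\ge\alpha/2$. Together with \eqref{eq:ah}, this gives
\[
\ell_j\le C\beta_j\big(|q_j/\alpha-1|+\lambda_j\big)+C\kappa_j\big(\beta_j+\beta_j\Xi_j^2+\kappa_0\Xi_j\big).
\]
So in both cases $\ell_j\le Cc_j\tau_j$, where
\[
c_j=|q_j/\alpha-1|+\lambda_j+\kappa_j+\kappa_{j_0}+\beta_j(1+\Xi_j^2)+\kappa_0\Xi_j+1/m_j.
\]

Before $\zeta$ we have $c_j\le C$, by \eqref{eq:reg}, \eqref{eq:mom} and regularity. The time $j_0$ lies in the block of $j$ or in the preceding one. Thus Lemma \ref{lem:state} and \eqref{eq:small} give $\|\max_{j\in J_b}c_j\|_2\le C\eps2^{b/2}$. Lemma \ref{lem:clock} now yields \eqref{eq:hyp}. Finally, $u_\zeta>\eps$ only if $\zeta$ is not regular. Proposition \ref{prop:mart} applies and gives
\begin{equation}\label{eq:stopped}
d_K(Y_\zeta,\Nor(0,1/3))\le C\eps.
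\end{equation}

It remains to bound the contribution of the vertices drawn after $\zeta$. Let $Q$ be the sum of $\xi_v^2$ over these vertices, so that $\E[Q\mid\F_\zeta]=m_\zeta q_\zeta$. Let $\mathcal E$ be the event that $\zeta$ is regular and $Q\ge\alpha m_\zeta/C$, for a large constant $C$. Then $\PP(\mathcal E^c)\le C\eps$. This follows from Lemma \ref{lem:state} and, in the Galton-Watson case, from the last claim of Lemma \ref{lem:GW}.

On $\mathcal E$, the time $\zeta$ is the leading time of some generation $h$, and $3\eps n/4\le N_h\le\eps n$. Since $0\le2\psi'-1\le3$ on $[0,1]$,
\[
|U_\infty-U_h|\le2\Big|\sum_{l\ge h}Z_l^2-N_h^2\psi(\kappa_\zeta)\Big|+\alpha\sum_{l\ge h}N_l+3\sqrt\alpha\,N_h^{3/2}\,\Xi_\zeta.
\]
By Lemma \ref{lem:gen} we may apply Lemma \ref{lem:apriori} to the remaining forest, conditionally on its degrees. The first two terms then have conditional second moments at most $CN_h^2Q$ and $C\alpha^2N_h^4/Q$. Using Lemma \ref{lem:state} for the third term, we get
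\[
\E[(U_\infty-U_h)^2;\mathcal E]\le C\alpha(\eps n)^3.
\]
By Chebyshev's inequality,
\[
\PP\Big(\Big|\frac{U_\infty}{\sqrt\alpha\,n^{3/2}}-Y_\zeta\Big|>\eps\Big)\le C\eps.
\]
Together with \eqref{eq:stopped}, \eqref{eq:GU} and \eqref{eq:small}, this proves both theorems. \qed

\subsection{Proofs of Corollary \ref{cor:unif} and Theorem \ref{thm:proc}}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
We have $\delta_{n,k}=d_K(G_1-\theta,\Nor(0,1/12))$, where
\[
\theta=\frac{k^2}{2(2-\kappa_0)n^{3/2}}.
\]
The distance between $\Nor(\theta,1/12)$ and $\Nor(0,1/12)$ is comparable to $1\wedge\theta$. So Theorem \ref{thm:GW} and the inequality $2k/n\le(n+k^2)/n^{3/2}$ give the upper bound. They also give the lower bound for $K\sqrt n\le k\le n/K$, if $K$ is a large constant.

Suppose $k>n/K$. Since $\E[s^2]\le2n$, Lemma \ref{lem:apriori} shows that $G_1$ is bounded in $L^2$, while $\theta\ge\sqrt n/(4K^2)$. Hence $\delta_{n,k}\to1$ uniformly in this range. For each of the finitely many remaining pairs, $\delta_{n,k}>0$ because the law is discrete.
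\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proc}]
Here $\eps\to0$. The process in the statement is $-U_{h_t}/(2ns)+O(\eps)$, uniformly in $t$. By \eqref{eq:hyp},
\[
\E\sum_{j<\zeta}w_j\ell_j\le C\eps.
\]
So the total drift of $Y$ before $\zeta$ tends to zero, its conditional variances sum to $\int_0^t(1-u)^2du$ in the limit, and Lindeberg's condition holds. The martingale functional central limit theorem \cite[VIII.3.33]{JS} gives
\[
(Y_{\lfloor nt\rfloor\wedge\zeta};t\in[0,1])\Longrightarrow\Big(\int_0^t(1-u)\,dB_u;t\in[0,1]\Big).
\]

With probability tending to one, $\zeta$ is a leading time with $u_\zeta\le\eps$. By \eqref{eq:reg}, consecutive leading times up to $\zeta$ are $o(n)$ apart. It remains to check that $U$ hardly moves afterwards. If $N_h\le\eps n$, then \eqref{eq:psi} gives
\[
|U_\infty-U_h|\le9\eps nW^*+\alpha\sum_l\sqrt{\eps nN_l}.
\]
The right side does not depend on $h$, and by Lemma \ref{lem:apriori} its mean is at most $C\sqrt\eps\,ns$.
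\end{proof}

\section{Proof of Theorem \ref{thm:iff}}\label{sec:nec}

Only necessity remains. Assume that $G\Rightarrow\Nor(0,1/12)$, and let $\alpha=s^2/n$. No generation is larger than the number of leaves, which is at most $\min(n,s^2)$. Hence $G\ge-\min(n/s,s)$. The normal law is unbounded below, so
\[
s\to\infty,\qquad s/n\to0.
\]
In particular $G=-U_\infty/(2ns)+o(1)$ by \eqref{eq:GU}. By Lemma \ref{lem:apriori}, $G$ is bounded in $L^2$, so $\E U_\infty=o(ns)$.

It suffices to show that every subsequence has a further subsequence along which \eqref{eq:cond} holds. We may therefore assume that $k/s$ is bounded or tends to infinity.

\subsection{Few roots}

Suppose $k=O(s)$. Constants may now depend on the bound for $k/s$. Certainly $k/n\to0$. We show that a large degree shifts the mean.

By Lemma \ref{lem:identity}, $\E U_\infty=\E\sum_ha_h$ and $a_h\le N_h(q-\alpha)+Z_h^3/N_h$. Put $Z^*=\max_hZ_h$, so that $\|Z^*\|_2\le k+\|W^*\|_2\le Cs$. Splitting according to whether $N_h\le\sqrt{ns}$ gives
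\[
\E\sum_h\frac{Z_h^3}{N_h}\le\sqrt{ns}\,\E Z^*+\sqrt{n/s}\,\E(Z^*)^2=o(ns).
\]
Also $\sum_hN_h(q-\alpha)=\sum_v\xi_v^2\big(\h(v)-\frac1n\sum_u\h(u)\big)$. By \eqref{eq:ph}, for $1\le h<n$,
\begin{equation}\label{eq:pp}
p_h-p_h^v=\frac hn\big(d_vp_{h-1}^v-p_h^v\big)\ge\frac hn\,\xi_vp_h^v.
\end{equation}
Therefore
\[
\E U_\infty\le-\frac1n\sum_v\xi_v^3\sum_{h<n}hp_h^v+o(ns).
\]

For a leaf $v$, \eqref{eq:pp} gives $p_h^v\le p_{\lfloor h/2\rfloor}^v\le2p_{\lfloor h/2\rfloor}$. Thus $\sum_hhp_h^v\le C(n/s)^2$ by \eqref{eq:ph}. There are at most $s^2$ leaves, so together they contribute $O(n)=o(ns)$.

For the other vertices we need a lower bound on $p_h^v$. Take $n$ slots, of which $d_u$ belong to each vertex $u$ and $k$ belong to no vertex. By \eqref{eq:ph}, $p_h$ is the probability that $h$ slots sampled without replacement belong to $h$ different vertices. A union bound and \eqref{eq:pp} give
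\[
p_h^v\ge p_h-\frac{hd_v}n\ge1-\frac{h(k+s+1)}n-\binom h2\frac{s^2}{n(n-1)}\ge\frac12\qquad\text{for }h\le\frac n{Cs}.
\]
Since $n/s\to\infty$, we conclude that
\[
\frac{\E U_\infty}{ns}\le-\frac1{Cs^3}\sum_{v:\,\xi_v>0}\xi_v^3+o(1).
\]
The left side tends to zero and $s\to\infty$. Hence $\max_v|\xi_v|/s\to0$.

\subsection{Many roots}

Suppose $k/s\to\infty$. Passing to a subsequence, let $1-\kappa_0\to\theta\in[0,1]$. By Lemma \ref{lem:apriori} the height term in $G$ is negligible, so
\[
H_n:=\frac1{ns}\Big(\sum_hZ_h^2-n^2\psi(\kappa_0)\Big)\Longrightarrow\Nor(0,1/12).
\]
We approximate $H_n$ by a linear statistic of a uniform ordering.

Fix $\eta\in(0,1)$ and let $j=\lfloor(1-\eta)n\rfloor$. By counting completions, the first $j$ entries of the breadth-first ordering have density
\[
\Big(1+\frac{\widetilde W_j}{\kappa_0(n-j)}\Big)1_{[\widetilde W_i+\kappa_0(n-i)>0\text{ for all }i\le j]}
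\]
with respect to those of a uniform ordering. Since $s=o(k)$, \eqref{eq:window} shows that this density tends to one in probability. We may thus couple $W$ and $\widetilde W$ to agree up to time $j$ with probability tending to one.

In \eqref{eq:psi}, the terms with $N_l\le\eta n$ contribute at most $4\eta nW^*$. Expanding $\psi$ in the other terms gives
\begin{equation}\label{eq:lin}
H_n=\frac{\psi'(\kappa_0)}{ns}\sum_{l:\,N_l>\eta n}\Big(2-\frac{Z_l}{N_l}\Big)Z_lW_{n-N_l}+O\Big(\frac{\eta W^*}s+\frac{(W^*)^2}{\eta^2ns}\Big).
\end{equation}
The error term is negligible in probability when $n\to\infty$ and then $\eta\to0$.

Suppose first that $\theta<1$. For each fixed $l$ we have $N_l/n\to\theta^l$ in probability, with $\theta^0=1$. By \eqref{eq:window} we may replace the random times $n-N_l$ in \eqref{eq:lin} by their deterministic approximations. Letting $\eta\to0$, we find that
\[
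L_n=\frac{2(1-\theta^2)}{(1+\theta)^2s}\sum_{l\ge0}\theta^l\,\widetilde W_{\lfloor n(1-\theta^l)\rfloor}
\]
also converges to $\Nor(0,1/12)$. However, the covariance formula for $\widetilde W$ gives
\[
\limsup_n\E[L_n^2]\le\frac{4\theta^3}{(1+\theta)^4(1+\theta+\theta^2)}<\frac1{12}.
\]
The last inequality follows from $(1+\theta)^2>4\theta$ and $1+\theta+\theta^2>3\theta$. This contradicts Fatou's lemma. Hence $\theta=1$, that is, $k/n\to0$.

Now $\psi'(\kappa_0)\to1/2$, and the sum in \eqref{eq:lin} is a Riemann sum of mesh at most $k+W^*$, which is $o(n)$ in probability. Applying \eqref{eq:window} and letting $\eta\to0$, we get
\[
L_n':=\frac1{ns}\sum_{i=1}^n\widetilde W_i\Longrightarrow\Nor(0,1/12).
\]
Following H\'ajek \cite{Haj}, realize the position of $v$ in the uniform ordering as the rank $R_v$ of $T_v$, where the $T_v$ are i.i.d.\ uniform on $[0,1]$. Then $L_n'=-s^{-1}\sum_v(\xi_v+\kappa_0)R_v/n$. Conditioning on the order statistics shows that $L_n'$ differs by $O(n^{-1/2})$ in $L^2$ from
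\[
-\frac1s\sum_v(\xi_v+\kappa_0)T_v.
\]
The characteristic function of this sum vanishes at $2\pi s/|\xi_v+\kappa_0|$ whenever $\xi_v+\kappa_0\ne0$. It also converges locally uniformly to $e^{-t^2/24}$, which has no zeros. Therefore $\max_v|\xi_v|/s\to0$, and the proof is complete. \qed

\end{document}
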